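\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^n}
\newcommand{\Din}{D_{in}}
\newcommand{\Dout}{D_{out}}
\newcommand{\unv}{u_{\nu}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Motion by curvature and capacity potential]{Short existence proofs for the motion of sets by curvature and capacity potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

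\begin{abstract}
We give short proofs of H.~Yu's two existence theorems for sets moving with normal velocity $\unv^2-H$, where $u$ is a capacity potential. The smooth flow comes from one application of the implicit function theorem at the zero solution of the heat equation. The flat flow comes from one energy decay inequality, which also improves the H\"older exponent in time from $\frac{1}{n+1}$ to $\frac12$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $\Din\subset\subset\Dout$ be nonempty smooth open sets in $\R$, and let $\phi$ be smooth and positive on $\overline{\Din}$. The capacity potential of an open set $\Omega$ with $\Din\subset\subset\Omega\subset\subset\Dout$ is the solution of
\begin{equation}\label{bulk}
\Delta u=0\ \text{ in }\Omega\setminus\overline{\Din},\qquad u=\phi\ \text{ on }\overline{\Din},\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
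We consider sets $\Omega_t$ whose boundaries move with outward normal velocity
\begin{equation}\label{law}
V=\unv^2-H,
\end{equation}
where $u$ is the potential of $\Omega_t$ and $H$ is the mean curvature, positive for balls. None of the sets has to be connected.

This is formally the gradient flow of $\int|\nabla u|^2+\Per(\{u>0\})$, the energy of Athanasopoulos-Caffarelli-Kenig-Salsa \cite{ACKS}. Viscosity solutions for laws of this type were constructed by Cardaliaguet-Ley \cite{CL}, and global smooth solutions in the plane by Caffarelli-Yu \cite{CY} under a convexity condition. Our subject is the pair of existence theorems in Yu \cite{Yu}. The first is local well-posedness.

\begin{thm}\label{T1}
For every smooth open set $\Omega_0$ with $\Din\subset\subset\Omega_0\subset\subset\Dout$ there is $T>0$ such that exactly one smooth flow on $[0,T]$ starts from $\Omega_0$.
\end{thm}

The proof in \cite{Yu}, modelled on Chen-Reitich \cite{CR}, is a contraction argument in parabolic H\"older spaces. It uses elliptic and parabolic Schauder theory with variable coefficients. Most of the work goes into comparing the potentials at two times, of two flows, and of two flows at two times. Smoothness is left to a further bootstrap.

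We need to solve only two linear problems: the Dirichlet problem for the Laplacian in the initial domain, and the heat equation on the initial surface, both in $L^2$-based Sobolev spaces. We multiply all lower order terms in the equation of motion, including the nonlocal one, by a function $c(t)$. For $c=0$ the surface at rest is a solution, and the linearization there is the heat operator. The indicator function of a short time interval is small in $L^2$, so the implicit function theorem produces the flow. The same application, with a parameter that slides the surface along itself, gives smoothness up to $t=0$ without any estimate of higher order. Uniqueness follows from Gronwall's inequality.

The ingredients have a history. The passage to a fixed domain is due to Hanzawa \cite{Hanzawa}, and the smooth dependence of a Dirichlet problem on the domain is classical in shape optimization, see Henrot-Pierre \cite{HP}. Obtaining short-time existence by inverting an equation that has been altered on part of the time interval is an idea we know from Hamilton \cite{Hamilton}. For Polden's use of the inverse function theorem in Sobolev spaces, see Mantegazza-Martinazzi \cite{MM}. Regularity through parameters is the trick of Angenent \cite{Angenent}; see Shao \cite{Shao} for versions on manifolds.

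The second theorem concerns flat flows, the limits of a minimization scheme in the style of Almgren-Taylor-Wang \cite{ATW} and Luckhaus-Sturzenhecker \cite{LS}.

\begin{thm}\label{T2}
Let $n\ge2$, let $\Dout$ be bounded, and let $E_0$ be a set of finite perimeter with $\Din\subset\subset E_0\subset\subset\Dout$. Then there is a flat flow $E(t)$ starting from $E_0$, and
$$|E(t)\sd E(t')|\le C|t-t'|^{1/2}\qquad\text{for all }t,t'>0.$$
If $|\partial E_0|=0$, this estimate and the locally uniform convergence of the scheme hold on $[0,\infty)$.
\end{thm}

The exponent in \cite{Yu} is $\frac1{n+1}$. The statement there makes no exception for $t=0$, but one is necessary: Example \ref{jump} gives a set $E_0$ from which every flat flow jumps immediately. The condition $|\partial E_0|=0$ is also the usual one for the mean curvature flow, see for instance \cite[Lemma 2.14]{ADMS}.

Yu's proof passes through subharmonicity and H\"older continuity of $u$, a lower bound on the distance to $\Din$, volume density estimates for both phases, a perimeter density estimate, and a lemma of \cite{ATW} on level sets of distance functions. We replace this chain by a single lower density bound for the {\it whole} energy of a step, including its Dirichlet and distance terms. This needs no regularity of $u$, and it suffices for compactness. Proving a density bound by energy decay is the method of De Giorgi-Carriero-Leaci \cite{DCL}; see Fusco-Julin \cite{FJ} for a problem with a perimeter term. Here the decay follows directly from the Sobolev-Poincar\'e inequality. The exponent $\frac12$ and the role of the scale $\sqrt h$, where $h$ is the time step, are familiar from \cite{LS}.

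Theorem \ref{T1} is proved in Section 2 and Theorem \ref{T2} in Section 3. The two sections are independent, and neither uses a result of \cite{Yu}. We do not revisit the part of \cite{Yu} on the inclusion principle and minimal barriers.

\section{Local well-posedness}
We write $d_\Omega$ for the signed distance to $\partial\Omega$, negative in $\Omega$.

\begin{defi}
A smooth flow on $[0,T]$ is a family of smooth open sets $\Din\subset\subset\Omega_t\subset\subset\Dout$ such that
\begin{enumerate}
\item the track $\bigcup_t\partial\Omega_t\times\{t\}$ is compact, and $d(x,t)=d_{\Omega_t}(x)$ is smooth near it in $\R\times[0,T]$;
\item \eqref{law} holds, that is, $\partial_td=\Delta d-\unv^2$ on the track.
\end{enumerate}
\end{defi}

\begin{rem}
These are the smooth MCND flows of \cite{Yu}. Closedness of the track is implicit there. Without it one could add a distant shrinking ball for $t>0$ only, and uniqueness would fail.
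\end{rem}

\subsection{Notations and preparations}
Let $\Gamma=\partial\Omega_0$, with outer normal $\nu$, and let $\mathcal O=\Omega_0\setminus\overline{\Din}$. Fix an integer $m>\frac n2+1$ and put $s=m-\frac12$. We use the following standard facts \cite{LM,RS}.
\begin{enumerate}
\item[(a)] On a compact smooth manifold $M$, possibly with boundary, $H^\sigma(M)$ is an algebra embedded in $C^0(M)$ if $\sigma>\frac12\dim M$. For smooth $F$, the map $f\mapsto F(\cdot,f)$ is then smooth from the open subset of $H^\sigma(M)$ where it is defined into $H^\sigma(M)$. The same holds for vector-valued $f$. This applies to $H^{m-1}(\mathcal O)$ and to $H^{s-1}(\Gamma)$.
\item[(b)] For integers $k\ge1$, the traces $H^k(\mathcal O)\to H^{k-1/2}(\partial\mathcal O)$ and $H^k(\R)\to H^{k-1/2}(\Gamma)$ are bounded and have bounded right inverses. The map $v\mapsto(\Delta v,v|_{\partial\mathcal O})$ is an isomorphism $H^m(\mathcal O)\to H^{m-2}(\mathcal O)\times H^s(\partial\mathcal O)$.
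\end{enumerate}
From calculus in Banach spaces we use the implicit function theorem, and the fact that a smooth map $U\to Z$ induces by composition a smooth map $C^j([0,T];U)\to C^j([0,T];Z)$.

Write $H^\sigma=H^\sigma(\Gamma)$ and $\|w\|_\sigma=\|(1-\Delta_\Gamma)^{\sigma/2}w\|_{L^2}$, and set
$$\Y_T=L^2(0,T;H^{s-1}),\qquad \X_T=\{w\in L^2(0,T;H^{s+1}):\ w_t\in\Y_T,\ w(0)=0\}.$$
Expanding in eigenfunctions of $\Delta_\Gamma$, one sees that $\X_T$ embeds in $C([0,T];H^s)$ and that
\begin{equation}\label{heat}
\frac{d}{dt}\|w\|_s^2+\|w\|_{s+1}^2\le\|w_t-\Delta_\Gamma w\|_{s-1}^2+2\|w\|_s^2 .
\end{equation}
Indeed, for a single mode, $y'+\kappa y=f$ implies $(y^2)'+(1+\kappa)y^2\le f^2/(1+\kappa)+2y^2$. Solving mode by mode and integrating \eqref{heat} shows that
\begin{equation}\label{iso}
\partial_t-\Delta_\Gamma:\X_T\to\Y_T\quad\text{is an isomorphism.}
\end{equation}

\subsection{Reduction to a fixed domain}
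A map $X\in H^s(\Gamma;\R)$ close to the identity is a $C^1$ embedding. Let $\Omega_X$ be the bounded $C^1$ open set with boundary $X(\Gamma)$, and let $u_X$ be its potential. The next lemma is all we need to know about the nonlocal term.

\begin{lem}\label{N}
For $X$ near the identity, $\Din\subset\subset\Omega_X\subset\subset\Dout$, and
$$\mathcal N(X)=|\nabla u_X|^2\circ X\in H^{s-1}$$
depends smoothly on $X\in H^s(\Gamma;\R)$.
\end{lem}

\begin{proof}
By (b) and a cutoff, there is a bounded linear extension $R:H^s\to H^m(\R)$ whose values are supported in a fixed compact subset of $\Dout\setminus\overline{\Din}$. The map $\theta=\id+R(X-\id)$ is $C^1$-close to the identity. It is therefore a diffeomorphism of $\R$ with $\theta(\Omega_0)=\Omega_X$, which gives the inclusions.

By (a), the matrices $Q=(D\theta)^{-T}$ and $M=(\det D\theta)\,Q^TQ$ depend smoothly on $X$ as elements of $H^{m-1}(\mathcal O)$. Hence so does the bounded operator
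$$L_X:H^m(\mathcal O)\to H^{m-2}(\mathcal O)\times H^s(\partial\mathcal O),\qquad L_Xv=\big(\dv(M\nabla v),\,v|_{\partial\mathcal O}\big).$$
It is invertible for $X=\id$ by (b). So $L_X^{-1}$ exists and is smooth in $X$ nearby. Let $v=L_X^{-1}(0,\beta)$, where $\beta=\phi$ on $\partial\Din$ and $\beta=0$ on $\Gamma$. Then $v\circ\theta^{-1}$ is $C^1$ up to the boundary, and a change of variables in the weak formulation shows that it solves \eqref{bulk}. Thus $\mathcal N(X)$ is the trace on $\Gamma$ of $|Q\nabla v|^2\in H^{m-1}(\mathcal O)$, which is smooth in $X$.
\end{proof}

We now write \eqref{law} as an equation for a height function $\rho$ on $\Gamma$. We include a small parameter $\lambda\in\R$, which will give the regularity. Let $\pi$ be the nearest point projection onto $\Gamma$, and put
$$\psi_\lambda(x)=\pi(x+\lambda),\qquad X_{\lambda,\rho}=\psi_\lambda+\rho\;\nu\circ\psi_\lambda .$$
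The $\psi_\lambda$ are diffeomorphisms of $\Gamma$, and $X_{0,\rho}$ is the usual normal graph.

Let $g$ be the metric induced by $X=X_{\lambda,\rho}$, let $\mathbf n$ be the outer normal along $X$, and let $\omega=\mathbf n\cdot(\nu\circ\psi_\lambda)$. These are smooth functions of $(x,\lambda,\rho,\nabla\rho)$, and $\omega$ is close to $1$. With $\nabla$ the connection of $\Gamma$,
$$V=\omega\rho_t,\qquad -H=g^{ij}\,\mathbf n\cdot\nabla_{ij}X=\omega\,g^{ij}\nabla_{ij}\rho+b(x,\lambda,\rho,\nabla\rho)$$
for a smooth function $b$. Since $\unv^2=|\nabla u|^2$ on the boundary, \eqref{law} is equivalent to
\begin{equation}\label{eq}
\rho_t=G(\lambda,\rho):=A(\lambda,\rho):\nabla^2\rho+B(\lambda,\rho),
\end{equation}
where $A=(g^{ij})$ and $B=(b+\mathcal N(X_{\lambda,\rho}))/\omega$.

By (a) and Lemma \ref{N}, $A$ and $B$ are smooth maps into $H^{s-1}$ on
$$U=\{(\lambda,\rho)\in\R\times H^s:\ |\lambda|<\delta,\ \|\rho\|_s<\delta\}$$
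for small $\delta$. Moreover $A(0,0):\nabla^2=\Delta_\Gamma$. We fix $\delta$ so small that $A$ and $B$ are Lipschitz on $U$ and
\begin{equation}\label{small}
\|A(\lambda,\rho):\nabla^2z-\Delta_\Gamma z\|_{s-1}\le\tfrac12\|z\|_{s+1}\qquad\text{for }(\lambda,\rho)\in U,\ z\in H^{s+1}.
\end{equation}
A {\it solution} of \eqref{eq} will mean a function $\rho\in\X_T$ that satisfies it for a.e.\ $t$, with $(\lambda,\rho(t))\in U$ for all $t$.

Finally, $\lambda$ only changes the parametrization: $X_{\lambda,\rho\circ\psi_\lambda}=X_{0,\rho}\circ\psi_\lambda$. Since $G=\omega^{-1}(\unv^2-H)\circ X$, for $\rho\in H^{s+1}\subset C^2$ we get
\begin{equation}\label{cov}
G(\lambda,\rho\circ\psi_\lambda)=G(0,\rho)\circ\psi_\lambda
\end{equation}
whenever both arguments lie in $U$.

\subsection{An implicit function argument}

\begin{lem}\label{exist}
There is $T>0$ such that \eqref{eq} has a solution $\rho^\lambda\in\X_T$ for all small $\lambda$, and $\lambda\mapsto\rho^\lambda\in\X_T$ is smooth.
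\end{lem}

\begin{proof}
Near the origin of $\X_1\times\R\times L^2(0,1)$ define
$$\Phi(\rho,\lambda,c)=\rho_t-A(\lambda,\rho):\nabla^2\rho-c(t)B(\lambda,\rho)\in\Y_1 .$$
The maps $A$ and $B$ are smooth with values in $C([0,1];H^{s-1})$. Multiplication of this space with $\Y_1$, or with $L^2(0,1)$, is bounded into $\Y_1$. So $\Phi$ is smooth. Also $\Phi(0,0,0)=0$ and $D_\rho\Phi(0,0,0)=\partial_t-\Delta_\Gamma$.

By \eqref{iso} and the implicit function theorem, $\Phi=0$ has a small solution $\rho$ that depends smoothly on $(\lambda,c)$ near $(0,0)$. Take $c=\chi_{[0,T]}$, whose norm is $\sqrt T$, and restrict this solution to $[0,T]$.
\end{proof}

\begin{lem}\label{unique}
For given $\lambda$ and $T$, equation \eqref{eq} has at most one solution.
\end{lem}

\begin{proof}
Let $\rho,\sigma$ be solutions and $z=\rho-\sigma$. Omitting $\lambda$,
$$z_t-\Delta_\Gamma z=\big(A(\rho):\nabla^2z-\Delta_\Gamma z\big)+\big(A(\rho)-A(\sigma)\big):\nabla^2\sigma+B(\rho)-B(\sigma).$$
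By \eqref{small}, the $H^{s-1}$ norm of this is at most $\frac12\|z\|_{s+1}+C(1+\|\sigma\|_{s+1})\|z\|_s$. Then \eqref{heat} gives
$$\frac d{dt}\|z\|_s^2\le C(1+\|\sigma\|_{s+1}^2)\|z\|_s^2 .$$
The coefficient is integrable in time and $z(0)=0$, so $z=0$.
\end{proof}

\begin{lem}\label{smooth}
For small $T$, the solution $\rho=\rho^0$ is smooth on $\Gamma\times[0,T]$.
\end{lem}

\begin{proof}
Let $\mathcal S_j$ be the class of functions $f$ on $\Gamma\times[0,T]$ such that $\nabla^k\partial_t^if$ is continuous for all $k$ and all $i\le j$. If $f\in\mathcal S_j$, then $\lambda\mapsto f\circ\psi_\lambda$ is smooth into $C^j([0,T];C^k(\Gamma))$ for every $k$. Conversely, if this map is smooth into $C^j([0,T];C^0(\Gamma))$ near $\lambda=0$, then $f\in\mathcal S_j$. To see this, evaluate at any $x\in\Gamma$ and note that $T_x\Gamma\ni\lambda\mapsto\psi_\lambda(x)$ is a chart around $x$.

Composition with $\psi_\lambda$ is bounded on each $H^\sigma$, uniformly for small $\lambda$. Since $\rho(0)=0$, we may shorten the time interval so that $\|\rho(t)\circ\psi_\lambda\|_s<\delta$ throughout. By \eqref{cov}, $\rho\circ\psi_\lambda$ is then a solution with parameter $\lambda$. By Lemma \ref{unique} it equals $\rho^\lambda$, which is smooth in $\lambda$. Hence $\rho\in\mathcal S_0$.

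Suppose $\rho\in\mathcal S_j$. The map $G$ is smooth from $U\cap(\R\times H^{s+1})$ into $H^{s-1}\subset C^0(\Gamma)$. Therefore
$$\lambda\mapsto\rho_t\circ\psi_\lambda=G(\lambda,\rho\circ\psi_\lambda)$$
is smooth into $C^j([0,T];C^0(\Gamma))$. So $\rho_t\in\mathcal S_j$, and $\rho\in\mathcal S_{j+1}$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{exist} and \ref{smooth}, $X=X_{0,\rho(t)}$ is a smooth family of embeddings that starts from the identity and satisfies \eqref{law}. The enclosed sets lie compactly between $\Din$ and $\Dout$ by Lemma \ref{N}. Their signed distance is smooth near the track, being the $r$-component of the inverse of $(x,r,t)\mapsto(X+r\mathbf n,t)$. This proves existence.

For uniqueness, consider any smooth flow and any time $t_0$. Apply the implicit function theorem to $d=0$ and use compactness of the track. For $t$ near $t_0$, this shows that $\partial\Omega_t$ is the normal graph over $\partial\Omega_{t_0}$ of a smooth function of $(x,t)$ that vanishes at $t_0$. In particular, two smooth flows starting from $\Omega_0$ agree on a maximal interval $[0,t_0]$, which is closed. Suppose $t_0<T$, and take $\Omega_{t_0}$ as the reference set. For a short time both height functions are solutions of \eqref{eq} with $\lambda=0$. They agree by Lemma \ref{unique}, which contradicts the maximality of $t_0$.
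\end{proof}

\begin{rem}
As in \cite{Yu}, the sign of $\phi$ is irrelevant here, and $\Dout$ may be unbounded.
\end{rem}

\section{The variational approach}
In this section $n\ge2$ and $\Dout$ is bounded. Sets of finite perimeter are taken up to null sets. As usual, $\partial E$ consists of the points $x$ with $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$. The signed distance $d_E$ to $\partial E$ is $1$-Lipschitz, nonpositive a.e.\ in $E$ and nonnegative a.e.\ outside.

Besides compactness and lower semicontinuity in $BV$, we use three standard facts \cite{AFP,Maggi}.
\begin{enumerate}
\item[(c)] The reduced boundary $\partial^*E$ is dense in $\partial E$. At each $x\in\partial^*E$, the ratio $r^{1-n}\Per(E;B_r(x))$ has a positive limit as $r\to0$.
\item[(d)] For a.e.\ $\tau>0$, $\Per(E\setminus B_\tau)=\Per(E)-\Per(E;B_\tau)+\mathcal H^{n-1}(E\cap\partial B_\tau)$.
\item[(e)] If $f\in BV(B)$ vanishes on at least half of a ball $B$, then $\|f\|_{L^{n/(n-1)}(B)}\le C(n)|Df|(B)$. By H\"older's inequality,
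$$\int_B|f|\le C(n)\,|B\cap\{f\ne0\}|^{1/n}\,|Df|(B).$$
\end{enumerate}

\subsection{Approximate flows and flat flows}
A pair $(u,E)$ is {\it admissible} if $u\in H^1_0(\Dout)$, $u=\phi$ on $\Din$, $\Din\subset E\subset\Dout$, and $\{u>0\}\subset E$ a.e. Put
$$J(u,E)=\int|\nabla u|^2+\Per(E).$$
Given a time step $h\in(0,1]$ and the previous set $F$, one step of the scheme minimizes
\begin{equation}\label{step}
J(u,E)+\frac1h\int_{E\sd F}|d_F|
\end{equation}
among admissible pairs. A minimizer exists by the direct method, since admissibility is preserved when $u$ converges weakly in $H^1_0$ and $E$ converges in $L^1$. Comparison with $(u^+,E)$ shows that $u\ge0$. Hence $u=0$ a.e.\ outside $E$.

\begin{defi}
Starting from $E_0$, let $(u_{k+1},E_{k+1})$ minimize \eqref{step} with $F=E_k$. Then $E^h(t)=E_{\lfloor t/h\rfloor}$ is an approximate flow. A flat flow starting from $E_0$ is a family $E(t)$, $t\ge0$, with $E(0)=E_0$, such that $|E^h(t)\sd E(t)|\to0$ locally uniformly in $t>0$ along a sequence of approximate flows with $h\to0$.
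\end{defi}

Since $\Din\subset\subset E_0$, we can fix $u_0$ with $(u_0,E_0)$ admissible. Write $J_k=J(u_k,E_k)$. Using $(u_k,E_k)$ as a competitor in the next step gives
\begin{equation}\label{diss}
J_{k+1}+\frac1h\int_{E_{k+1}\sd E_k}|d_{E_k}|\le J_k\le J_0 .
\end{equation}

\subsection{The minimization}
Let $(u,E)$ minimize \eqref{step}. Its energy defines a measure
$$\mathcal E(W)=\int_W|\nabla u|^2+\Per(E;W)+\frac1h\int_{W\cap(E\sd F)}|d_F| .$$

\begin{prop}\label{density}
There is $\epsilon=\epsilon(n)\in(0,1)$ such that
$$\mathcal E(B_r(x))\ge\epsilon r^{n-1}$$
whenever $x\in\partial^*E$, $0<r\le\sqrt h$ and $B_r(x)\subset\Dout\setminus\overline{\Din}$.
\end{prop}

\begin{proof}
All balls are centered at $x$, and $C$ depends only on $n$. Suppose that $\mathcal E(B_r)<\epsilon r^{n-1}$. We will compare with the pair obtained by deleting the smaller phase from a ball. Set
$$(S,w,f)=\begin{cases}(E,\ u,\ -d_F/h)&\text{if }|E\cap B_r|\le\frac12|B_r|,\\ (\R\setminus E,\ 0,\ d_F/h)&\text{otherwise.}\end{cases}$$
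In both cases $S$ fills at most half of $B_r$, and $w=0$ a.e.\ outside $S$. Moving a set $Z\subset S\cap B_r$ to the other phase changes the last term of \eqref{step} by $\int_Zf$.

{\it Step 1: the distance term.} Outside $S$ we have $f\le h^{-1}|d_F|\chi_{E\sd F}$ a.e. So the mean of $f$ over $B_r\setminus S$ is at most $2\mathcal E(B_r)/|B_r|\le C/r$. The oscillation of $f$ on $B_r$ is at most $2r/h\le2/r$. Hence
\begin{equation}\label{force}
f\le C/r\quad\text{in }B_r .
\end{equation}

{\it Step 2: the decay inequality.} For $0<\varrho\le r$ let
$$\alpha(\varrho)=\frac{|S\cap B_\varrho|}{|B_\varrho|},\qquad e(\varrho)=\varrho^{1-n}\Big(\Per(E;B_\varrho)+\int_{B_\varrho}|\nabla w|^2\Big).$$
We claim that if $\alpha=\alpha(\varrho)\le\frac12$, then
\begin{equation}\label{decay}
\alpha^{1-1/n}\le Ce(\varrho)\qquad\text{and}\qquad e(\varrho/2)\le C\alpha^{1/n}e(\varrho).
\end{equation}
Write $\|\cdot\|$ for the norm of $L^2(B_\varrho)$. Applying (e) to $\chi_S$ and to $w^2$ gives
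\begin{equation}\label{poinc}
\frac{|S\cap B_\varrho|}{\varrho}\le C\alpha^{1/n}\Per(E;B_\varrho),\qquad \frac{\|w\|}{\varrho}\le C\alpha^{1/n}\|\nabla w\| .
\end{equation}
The first of these implies the first inequality in \eqref{decay}.

For the second, choose $\tau\in(\varrho/2,3\varrho/4)$ such that (d) holds for $S$ and
$$\mathcal H^{n-1}(S\cap\partial B_\tau)\le\frac4\varrho|S\cap B_\varrho| .$$
Take a cutoff $0\le\eta\le1$ with $\eta=0$ in $B_{3\varrho/4}$, $\eta=1$ outside $B_\varrho$, and $|\nabla\eta|\le4/\varrho$. The competitor is $(\eta u,E\setminus B_\tau)$ if $S=E$, and $(u,E\cup B_\tau)$ otherwise. It is admissible because $B_r\subset\Dout\setminus\overline{\Din}$. In both cases $S$ is replaced by $S\setminus B_\tau$, and the Dirichlet integral changes by $\|\nabla(\eta w)\|^2-\|\nabla w\|^2$. Minimality, (d) and \eqref{force} give
$$\Per(E;B_{\varrho/2})+\int_{B_{\varrho/2}}|\nabla w|^2\le C\Big(\frac{|S\cap B_\varrho|}{\varrho}+\frac{\|w\|}{\varrho}\|\nabla w\|+\frac{\|w\|^2}{\varrho^2}\Big).$$
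Inserting \eqref{poinc} proves the claim.

{\it Step 3: iteration.} Suppose $\alpha(\varrho)\le\frac12$ and $e(\varrho)\le\epsilon$, as is the case for $\varrho=r$. Then $\alpha(\varrho)\le C\epsilon^{n/(n-1)}$ by \eqref{decay}. If $\epsilon(n)$ is small enough, it follows that
$$\alpha(\varrho/2)\le2^n\alpha(\varrho)\le\tfrac12,\qquad e(\varrho/2)\le\tfrac12e(\varrho).$$
By induction $e(2^{-j}r)\to0$, which contradicts (c).
\end{proof}

\begin{cor}\label{tube}
For $0<r\le\sqrt h$,
$$|\{|d_E|<r\}|\le C(n,\Din,\Dout)\,\big(1+\mathcal E(\R)\big)\,r .$$
\end{cor}

\begin{proof}
Let $\Sigma=\partial\Din\cup\partial\Dout$. Take a maximal family of disjoint balls $B_r(x_i)$ with $x_i\in\partial^*E$ and $\dist(x_i,\Sigma)\ge r$. They lie in $\Dout\setminus\overline{\Din}$, so by Proposition \ref{density} there are at most $\mathcal E(\R)/(\epsilon r^{n-1})$ of them. By (c) and maximality, $\{|d_E|<r\}$ is covered by the balls $B_{3r}(x_i)$ and the $2r$-neighborhood of $\Sigma$. This neighborhood has volume at most $Cr$, because $\Sigma$ is a compact smooth hypersurface and $r\le1$.
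\end{proof}

\subsection{Existence and continuity of a flat flow}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $C$ depends on $n$, $\Din$, $\Dout$ and $J_0$. Let $k\ge1$ and $0<r\le\sqrt h$. By \eqref{diss}, $(u_k,E_k)$ is a minimizer with total energy at most $J_0$. Split $E_{k+1}\sd E_k$ according to whether $|d_{E_k}|<r$. Corollary \ref{tube} and \eqref{diss} give
$$|E_{k+1}\sd E_k|\le Cr+\frac1r\int_{E_{k+1}\sd E_k}|d_{E_k}|\le Cr+\frac hr(J_k-J_{k+1}).$$
Summing over $N$ consecutive steps with $r=\sqrt{h/N}$, we find
$$|E_{k+N}\sd E_k|\le CNr+\frac hrJ_0\le C\sqrt{Nh}.$$
Thus the sets $\widehat E^h(t)=E^h(\max\{t,h\})$ satisfy
\begin{equation}\label{holder}
|\widehat E^h(t)\sd\widehat E^h(t')|\le C\sqrt{|t-t'|+h}\qquad\text{for all }t,t'\ge0 .
\end{equation}

These sets lie in $\Dout$ and have perimeter at most $J_0$. So along a sequence $h\to0$ they converge in $L^1$ at every rational time. By \eqref{holder} they converge locally uniformly on $[0,\infty)$, and the limit satisfies $|\widehat E(t)\sd\widehat E(t')|\le C|t-t'|^{1/2}$. Setting $E(0)=E_0$ and $E(t)=\widehat E(t)$ for $t>0$ gives the required flat flow.

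The estimate and the convergence extend to $[0,\infty)$ as soon as $|E^h(h)\sd E_0|\to0$. Splitting the first step as above,
$$|E^h(h)\sd E_0|\le|\{|d_{E_0}|<\sqrt h\}|+\sqrt h\,J_0 .$$
The right-hand side tends to $|\partial E_0|$, which proves the last assertion.
\end{proof}

Conversely, uniform convergence near $t=0$ to a flow that is continuous there forces $|E^h(h)\sd E_0|\to0$. So the proof gives the conclusion at $t=0$ whenever that conclusion is true. We end by showing that it can be false.

\begin{ex}\label{jump}
Take a smooth open set $\Din\subset\subset\Omega\subset\subset\Dout$ and a ball $B\subset\subset\Dout\setminus\overline\Omega$. There is a dense open subset $W$ of $B$ with $\Per(B)<\Per(W)<\infty$. To build it, start from finitely many small disjoint balls in $B$ whose total perimeter exceeds $\Per(B)$. Then add balls around a dense sequence of points, so small that the perimeter stays finite and, by lower semicontinuity, larger than $\Per(B)$.

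Let $E_0=\Omega\cup W$ and $\kappa=\Per(W)-\Per(B)>0$. Let $I(E)$ be the infimum of $J(u,E)$ over those $u$ for which $(u,E)$ is admissible. Every density point of $B\setminus W$ lies in $\partial E_0$. So in the first step the competitor $\Omega\cup B$ has zero distance term, and
$$I(E_k)\le J_1\le I(\Omega\cup B)\le I(E_0)-\kappa\qquad\text{for all }k\ge1\text{ and all }h .$$
Since $I$ is lower semicontinuous in $L^1$, there is $c>0$, independent of $k$ and $h$, with $|E_k\sd E_0|\ge c$. Hence every flat flow starting from $E_0$ satisfies $|E(t)\sd E_0|\ge c$ for all $t>0$.
\end{ex}

\end{document}
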